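# When do Pfaffians form a Gröbner basis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Negri and Sbarra classified the cogenerated Pfaffian ideals whose natural generators form a Gröbner basis for anti-diagonal term orders. They asked for a term order that works for all cogenerated ideals. We give the classification for arbitrary term orders, and show that the order they asked for exists only for matrices of size at most 5. We also extend their anti-diagonal classification to all skew-symmetric matrix Schubert varieties, where the criterion is the avoidance of a single pattern.

## 1. Introduction

Let $X=(x_{ij})$ be a generic alternating $n\times n$ matrix over a field $K$, and let $R=K[x_{ij}:i<j]$. Gröbner bases are unaffected by field extension, so we take $K$ algebraically closed. Its characteristic is arbitrary.

For an integer $i$ put $[i]=\{1,\dots,i\}$. For a set $B=\{b_1<\dots<b_{2s}\}$, write $[B]=[b_1,\dots,b_{2s}]$ for the Pfaffian indexed by $B$. A term order is *anti-diagonal* if
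$$\operatorname{in}[B]=x_{b_1b_{2s}}x_{b_2b_{2s-1}}\cdots x_{b_sb_{s+1}}\quad\text{for all }B.$$
Any order refining the weight $\omega(x_{ij})=(j-i)^2$ is anti-diagonal.

Fix $\alpha=[a_1,\dots,a_{2t}]$. We write $[B]\ge\alpha$ if $s\le t$ and $b_i\ge a_i$ for all $i\le 2s$. The ideal $I_\alpha$ *cogenerated* by $\alpha$ is generated by its *natural generators*
$$\mathcal G_\alpha=\{[B]:[B]\not\ge\alpha\}.$$

### Previous results

Herzog–Trung [HT] and Kurano [Ku] proved that the Pfaffians of a fixed size form an anti-diagonal Gröbner basis. Herzog and Trung asked whether this extends to $\mathcal G_\alpha$.

De Negri and Sbarra [DS, Theorem 2.2] proved that $\mathcal G_\alpha$ is an anti-diagonal Gröbner basis if and only if $a_2,\dots,a_{2t-1}$ are consecutive integers. They closed their paper by asking for another term order that works for every $\alpha$.

Other orders that work for Pfaffians of fixed size were found in [JW, CS]. Ladder Pfaffian ideals were treated in [GMN]. Raghavan and Upadhyay [RU] computed initial ideals of $I_\alpha$ for certain orders in which the Pfaffians are generally not a Gröbner basis.

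Marberg and Pawlowski [MP] studied the larger class of ideals of skew-symmetric matrix Schubert varieties. They proved that these ideals are generated by Pfaffians $[B]$, and they found a Gröbner basis, involving further polynomials, for one reverse lexicographic order. They note that the Pfaffians $[B]$ alone are in general not a Gröbner basis.

To my knowledge, no classification was known for arbitrary term orders or for this larger class.

### New results

**Theorem A.** *For $\alpha=[a_1,\dots,a_{2t}]$ the following are equivalent.*

1. *$\mathcal G_\alpha$ is a Gröbner basis for some term order.*
2. *For some term order, $\operatorname{in}(I_\alpha)$ is generated by monomials in which no index occurs twice.*
3. *At least one of the following holds:*
   - *(a) $a_2,\dots,a_{2t-1}$ are consecutive (this is vacuous for $t=1$);*
   - *(b) $a_2,\dots,a_{2t-2}$ are consecutive and $a_{2t}=n$;*
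   - *(c) $t=2$ and $a_4=n-1$.*

Thus changing the term order adds exactly the two infinite families (b) and (c). In every other case, condition 2 also rules out any Gröbner basis whose elements are multilinear in the indices.

**Corollary B.** *There is a single term order for which every $\mathcal G_\alpha$ is a Gröbner basis if and only if $n\le5$.*

For the second theorem, let $z$ be a *matching* on $[n]$, that is, a set of disjoint two-element subsets called *arcs*. Put
$$r_z(i,j)=\#\{(a,b):a\le i,\ b\le j,\ \{a,b\}\in z\}.$$
The skew-symmetric matrix Schubert variety $X_z$ consists of the alternating matrices whose upper left $i\times j$ submatrix has rank at most $r_z(i,j)$ for all $i,j$. Let $I_z$ be its vanishing ideal, and let $\mathcal G_z$ be the set of Pfaffians $[B]$ lying in $I_z$.

**Theorem C.** *Fix any anti-diagonal term order. Then $\mathcal G_z$ is a Gröbner basis of $I_z$ if and only if there are no indices $a<b<j<c<d$ such that*
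$$\{a,b\},\{c,d\}\in z,\quad\text{and } j\text{ is unmatched or is matched to an index greater than }d.\tag{$*$}$$

Complete $z$ to a fixed-point-free involution by joining its unmatched indices to $n+1,n+2,\dots$ in order. The criterion then says that no three arcs form the pattern $216543$. The theorem of De Negri and Sbarra is the case $z=\{\{a_1,a_2\},\{a_3,a_4\},\dots\}$.

We use the $\mathbb Z^n$-grading $\deg x_{ij}=e_i+e_j$, in which every Pfaffian is homogeneous. We also use the standard criterion that a generating set of $I$ is a Gröbner basis if the monomials divisible by none of its leading monomials are linearly independent modulo $I$.

## 2. Proof of Theorem C

The *arcs* of a monomial $M$ are the pairs $\{a,b\}$ indexing its variables. A *chain* of $M$ is a sequence of cells $(p_1,q_1),\dots,(p_k,q_k)$ with $p_1<\dots<p_k$ and $q_1>\dots>q_k$, such that each $\{p_\nu,q_\nu\}$ is an arc of $M$. An arc may be used twice, once on each side of the diagonal.

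We use the following main result of [MP]; see also [MP2, Corollary 5.6].

**Theorem (Marberg–Pawlowski).** *The ideal $I_z$ is prime and is generated by $\mathcal G_z$. For a suitable reverse lexicographic order, its initial ideal is the ideal $J_z$ spanned by the monomials that have, for some $i,j$, a chain in $[i]\times[j]$ with more than $r_z(i,j)$ cells.*

For matchings, write $y\le z$ if $r_y\le r_z$ everywhere. For $U=\{u_1<\dots<u_h\}$ with $h$ even, let $N(U)$ be the *nested* matching with arcs $\{u_k,u_{h+1-k}\}$. Then
$$r_{N(U)}(i,j)=\max\bigl(0,\ |U\cap[i]|+|U\cap[j]|-|U|\bigr).\tag{1}$$

**Lemma 1.**

*(i) $[U]\notin\mathcal G_z$ if and only if $N(U)\le z$.*

*(ii) Let $W$ be a union of arcs of $z$. If $|U|=|W|$ and $[U]\ge[W]$, then $N(U)\le z$.*

*Proof.* If $N(U)\le z$, the alternating $0,\pm1$ matrix of $N(U)$ lies in $X_z$, and $[U]$ is nonzero there.

Conversely, suppose $A\in X_z$ has invertible $U\times U$ submatrix. Deleting a row or column lowers the rank by at most one. Hence the upper left $i\times j$ submatrix of $A$ has rank at least the right side of (1), and $N(U)\le z$.

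For (ii), the Pfaffian $[W]$ is nonzero on the matrix of $z$, so $N(W)\le z$. Formula (1) gives $N(U)\le N(W)$. ∎

Let $L_z$ be generated by the anti-diagonal terms of the elements of $\mathcal G_z$. By Lemma 1, a monomial lies outside $L_z$ exactly when every nested matching formed from its arcs is $\le z$.

The cells of a nested matching form a chain, so $L_z\subseteq J_z$. All initial ideals of $I_z$ have the same Hilbert function. Therefore $\mathcal G_z$ is a Gröbner basis for the given anti-diagonal order if and only if $L_z=J_z$.

**Suppose $(*)$ does not occur.** Assume there is a monomial $M\in J_z\setminus L_z$. After transposing if necessary, there are $j\le i$ and a chain $C\subseteq[j]\times[i]$ of $M$ with $|C|>r_z(j,i)$. Choose these with $j$ minimal.

Then $j$ is not matched to an index $\le i$. Otherwise $r_z(j-1,i)=r_z(j,i)-1$, and deleting row $j$ from $C$ would contradict minimality.

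Let $s$, $e$ and $f$ count the arcs of $z$ inside $[i]$ having respectively two, one and no ends in $[j]$. Then $r_z(j,i)=2s+e$. Since $(*)$ does not occur, $s=0$ or $f=0$.

The cells of $C$ above the diagonal give a nested matching $N^+$ inside $[i]$. Those below the diagonal give a nested matching $N^-$ inside $[j]$. Both are $\le z$. Comparing ranks at $(j,j)$, $(j,i)$ and $(i,i)$ gives
$$|N^-|\le s,\qquad |N^+|\le 2s+e,\qquad |N^+|\le s+e+f.$$
Whether $s=0$ or $f=0$, we get $|C|\le2s+e$, a contradiction.

**Suppose $(*)$ occurs.** Let $W$ be the union of the arcs of $z$ that lie inside $[d]$ and have an end smaller than $j$. Say $s\ge1$ of these arcs have both ends smaller than $j$, and $e$ have just one. Put $r=r_z(j,d)=2s+e$, and write
$$U=W\cup\{c,d\}=\{u_1<\dots<u_h\},\qquad h=r+e+2.$$
Then $u_r<j<u_{r+1}$ and $e+2\le r$.

Let $M$ be the squarefree monomial whose arcs are those of $N(U)$ together with $E=\{u_{e+1},j\}$. The cells
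$$(u_1,u_h),\ (u_2,u_{h-1}),\ \dots,\ (u_r,u_{e+3}),\ (j,u_{e+1})$$
form a chain of length $r+1$ in $[j]\times[d]$. So $M\in J_z$.

The arc $E$ shares an end with $\{u_{e+1},u_{r+2}\}$ and crosses $\{u_{e+2},u_{r+1}\}$. Hence every nested matching formed from arcs of $M$ is contained in $N(U)$ or in $N(U')$, where
$$U'=\bigl(U\setminus\{u_{e+2},u_{r+1},u_{r+2}\}\bigr)\cup\{j\}.$$

Since $U$ is a union of arcs of $z$, we have $N(U)\le z$. The set $U'$ arises from $W$ by replacing $u_{e+2}$ with the larger index $j$, and replacing the $e$ elements above $j$ with the $e$ largest elements of $U$. Thus $[U']\ge[W]$, and $N(U')\le z$ by Lemma 1(ii). Therefore $M\notin L_z$. This proves Theorem C. ∎

**The cogenerated case.** Let $z=\{\{a_1,a_2\},\dots,\{a_{2t-1},a_{2t}\}\}$. If $N(U)\le z$, comparing ranks at $(j,n)$ for all $j$ gives $[U]\ge\alpha$. The converse follows from Lemma 1(ii) with $W=\{a_1,\dots,a_{|U|}\}$. Hence $\mathcal G_z=\mathcal G_\alpha$.

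For this $z$, the configuration $(*)$ occurs exactly when an unmatched index lies between $a_2$ and $a_{2t-1}$. This recovers [DS, Theorem 2.2], and shows that (a) implies condition 1 of Theorem A.

## 3. Obstructions for all term orders

In Theorem A, the implication 1 ⇒ 2 is clear. We now prove 2 ⇒ 3. Call a monomial ideal *multilinear* if it is generated by monomials with no repeated index.

For $S\subseteq[n]$, let $R_S=K[x_{ij}:i,j\in S]$. This is the sum of the graded components of $R$ whose degree is supported on $S$. Hence, for a $\mathbb Z^n$-graded ideal $I$,
$$\operatorname{in}(I\cap R_S)=\operatorname{in}(I)\cap R_S,$$
and $I\cap R_S$ is generated by those homogeneous generators of $I$ that lie in $R_S$. So multilinearity of the initial ideal passes to the restriction to $S$, and so does the Gröbner property of a set of Pfaffians.

**Lemma 2.** *Let $|P|=3$, and let $d,d'\notin P$ be distinct. If the ideal $([P\cup d],[P\cup d'])$ has a multilinear initial ideal, then the leading monomials of its two generators are coprime.*

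*Proof.* On five indices, a monomial with no repeated index has degree at most two. So the two leading monomials generate the initial ideal. The two Pfaffians are non-proportional irreducible polynomials, so this ideal has height two. ∎

**Lemma 3.** *Let $P$ and $T$ be disjoint, with $|P|=p\ge4$ and $|T|=3$. Then no initial ideal of*
$$I=([B]:P\subseteq B\subseteq P\cup T)$$
*is multilinear.*

*Proof.* We first show that $I$ has four minimal generators and at least $p+3$ minimal first syzygies. This is known from the resolution of generic grade three almost complete intersections [CVW], but a direct argument is short.

Put $g=[P]$ if $p$ is even, and $g=[P\cup T]$ if $p$ is odd. Let $F$ be the ideal generated by the other three Pfaffians. For $i\in P$ put $P_i=P\setminus i$. The classical four-term Pfaffian identities (see [Kn]) give
$$g\,[P_i\cup T]=\sum_{d\in T}\pm[P_i\cup d]\,[P\cup (T\setminus d)]\qquad(p\text{ even}),$$
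$$g\,[P_i]=\sum_{d\in T}\pm[P_i\cup (T\setminus d)]\,[P\cup d]\qquad(p\text{ odd}).$$

Exactly one of the sets $P\cup T$ and $P$ has odd size. Let $\mathfrak p$ be the prime ideal generated by the Pfaffians obtained by deleting one index from that set. Then $F\subseteq\mathfrak p$, and the identities give $g\mathfrak p\subseteq F$.

Also $g\notin\mathfrak p$. For even $p$ this follows from degrees. For odd $p$, the polynomial $g$ has a term of degree $(p-3)/2$ in the variables of $R_P$, whereas $\mathfrak p$ is generated in degree $(p-1)/2$ in those variables. Hence
$$F:g=\mathfrak p.$$
In particular $g\notin F$. By the grading and the irreducibility of Pfaffians, none of the other three generators is redundant.

Take a minimal homogeneous generating set of the syzygies of the four Pfaffians. Its $g$-coordinates generate $\mathfrak p$.

- If $p$ is even, this requires at least $p+3$ syzygies.
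- If $p$ is odd, it requires at least $p$ syzygies involving $g$. In addition, for each of the three pairs $d,d'\in T$, restricting to $P\cup\{d,d'\}$ shows that some generating syzygy involves exactly $[P\cup d]$ and $[P\cup d']$.

So $I$ has at least $p+3\ge7$ minimal first syzygies.

Now suppose $\operatorname{in}(I)$ is multilinear. The only $0/1$ degrees in which $I$ is nonzero are those of its four generators $[B]$. In the degree of $[B]$, the ideal $I$ is spanned by $[B]$ and the products $x_{dd'}[B\setminus\{d,d'\}]$ with $d,d'\in B\cap T$. These products have distinct leading monomials, none of which is a minimal generator of $\operatorname{in}(I)$.

Hence $\operatorname{in}(I)$ has at most four minimal generators. By the Taylor resolution it has at most $\binom42=6$ minimal first syzygies. Betti numbers cannot decrease on passing to an initial ideal, so this is a contradiction. ∎

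**Proof of 2 ⇒ 3.** Assume $\operatorname{in}(I_\alpha)$ is multilinear and (a) fails. Consider any $k$ with $2\le k\le2t-2$ and $a_k+1<a_{k+1}$. Put
$$P=\{a_1,\dots,a_k,a_k+1\},\qquad T=\{a_{k+1},\dots,a_{2t}\}\cup\{a_{2t}+1,\dots,n\}.$$
Then $|T|=(2t-k)+(n-a_{2t})\ge2$.

Let $T'\subseteq T$ with $|T'|\le3$, and let $B\subseteq P\cup T'$ have even size. If $B\supseteq P$, then $b_{k+1}=a_k+1<a_{k+1}$, so $[B]\in\mathcal G_\alpha$. If $B$ omits an element of $P$, then $|B|\le k+3$, hence $|B|\le2t$, and $b_i\ge a_i$ for all $i$. Thus $I_\alpha$ restricts on $P\cup T'$ to
$$([B]:P\subseteq B\subseteq P\cup T').$$

If $k\ge3$, Lemma 3 forces $|T|=2$. If $k=2$, Lemma 2 shows that the monomials $\operatorname{in}[P\cup d]$, for $d\in T$, are pairwise coprime. Each contains one of the three variables of $R_P$, so $|T|\le3$.

If $|T|=3$ for some $k$, then $k=2$ and $2t-2+n-a_{2t}=3$, which is (c). Otherwise every such $k$ has $|T|=2$, meaning $k=2t-2$ and $a_{2t}=n$. This is (b). ∎

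## 4. Construction of the term orders

It remains to prove that (b) and (c) each imply condition 1. We may assume $t\ge2$.

### 4.1. Reduction to $a_1=1$ and $a_2=2$

Put $S=\{a_1\}\cup\{a_2,a_2+1,\dots,n\}$ and $\overline{\mathcal G}=\mathcal G_\alpha\cap R_S$. After renumbering $S$, this is the set of natural generators for a cogenerator beginning with $1,2$. Conditions (b) and (c) are preserved. The following lifting argument is in the spirit of Sullivant's toric fiber products [Su].

**Lemma 4.** *If $\overline{\mathcal G}$ is a Gröbner basis for some term order, then so is $\mathcal G_\alpha$.*

*Proof.* Let $Z=\{a_1,a_1+1,\dots,a_2-1\}$. Call a variable $x_{ij}$, with $i<j$, *null* if $i<a_1$ or $j<a_2$. The null variables belong to $\mathcal G_\alpha$.

Define $\pi:R\to R_S$ by sending null variables to zero and, in the other variables, replacing any index in $Z$ by $a_1$. A Pfaffian with an index below $a_1$, or with two indices in $Z$, maps to zero. Every other element of $\mathcal G_\alpha$ maps into $\overline{\mathcal G}$. So $\pi(I_\alpha)\subseteq(\overline{\mathcal G})$.

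Compare monomials of $R$ successively by:

1. their degree in the non-null variables;
2. the images under $\pi$ of their non-null parts, in the given order on $R_S$;
3. the weight $\omega$;
4. any fixed term order.

Let $J$ be generated by the leading monomials of $\mathcal G_\alpha$. For $i<i'$ in $Z$ and $a_2\le j<j'$, the generator $[i,i',j,j']$ has leading monomial $x_{ij'}x_{i'j}$.

Replacing the index $a_1$ by any $i\in Z$ in an element of $\overline{\mathcal G}$ gives an element of $\mathcal G_\alpha$. Its leading monomial is obtained by the same replacement. The index $a_1$ occurs at most once in a term of a Pfaffian. Consequently, if $M\notin J$, then $\pi(M)$ is a monomial outside the initial ideal of $(\overline{\mathcal G})$.

The factors of such an $M$ having an index in $Z$ can be listed as $x_{i_1j_1}\cdots x_{i_dj_d}$ with both index sequences weakly increasing. The $i_\nu$ are determined by the multidegree of $M$, and the $j_\nu$ by $\pi(M)$. So in each multidegree, $\pi$ maps the monomials outside $J$ injectively to standard monomials. They are therefore independent modulo $I_\alpha$. ∎

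### 4.2. Case (b)

Now $\alpha=[1,\dots,2t-2,p+1,n]$ for some $p$. The natural generators of size $2t$ are those with $B\subseteq[n-1]$ or $B\subseteq[p]\cup\{n\}$. There are none of smaller size. The larger ones lie in the ideal these generate, by expansion along the last index.

Rename the index $n$ as $0$, and take an anti-diagonal order for $0<1<\dots<n-1$. The ideal is now a ladder Pfaffian ideal, so [GMN] applies. We include the usual short argument for ladders.

Let $R'$ be the subring omitting the variables $x_{0j}$ with $j>p$. Our $2t$-Pfaffians lie in $R'$, and they are exactly the $2t$-Pfaffians whose leading monomial lies in $R'$. Let $f\ne0$ lie in the ideal they generate in $R'$. By [HT], $\operatorname{in}(f)$ is divisible by the leading monomial of some $2t$-Pfaffian. That monomial lies in $R'$, so the Pfaffian is one of ours. They thus form a Gröbner basis in $R'$, and hence in $R$. ∎

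### 4.3. Case (c)

Put $m=n-2$. Then $\alpha=[1,2,p+1,m+1]$ with $2\le p<m$. Write
$$u_j=x_{j,m+1},\qquad v_j=x_{j,m+2}\quad(j\le m),\qquad y=x_{m+1,m+2},$$
and reserve the notation $x_{ij}$ for $i<j\le m$. The natural generators are:

- the $4$-Pfaffians on $[m]$;
- $[i,j,k,m+1]$ and $[i,j,k,m+2]$ for $i<j<k\le p$;
- all Pfaffians of size at least six.

**The term order.** Order $[m]$ by
$$m\prec m-1\prec\dots\prec p+1\prec1\prec2\prec\dots\prec p.$$
Compare monomials first by their $u$-parts, lexicographically, with $u_j<u_k$ when $j\prec k$. Break ties by the weight
$$\omega(x_{ij})=(j-i)^2,\qquad \omega(v_j)=m^2\bigl(m-\max(j,p)\bigr),\qquad\omega(u_j)=\omega(y)=0,$$
and then by any term order. Let $J$ be generated by the leading monomials of $\mathcal G_\alpha$.

**Step 1: monomials in $J$.** We claim that $J$ contains
$$x_{il}x_{jk}\qquad(i<j<k<l),\tag{2}$$
$$x_{ij}u_k\ \text{ and }\ x_{ik}v_j\qquad(i<j<k\le p),\tag{3}$$
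$$x_{il}v_ju_k\qquad(i<l,\ \ i\prec j\prec k).\tag{4}$$

For any $i<j<k\le m$, the weights give
$$\operatorname{in}[i,j,k,m+2]=\begin{cases}x_{ik}v_j&\text{if }j\le p,\\ x_{jk}v_i&\text{if }j>p.\end{cases}\tag{5}$$
The monomials (2) and (3) are the leading monomials of the quadratic generators.

For (4), first suppose $l\le p$. Then $i<j<k\le p$. The monomial is divisible by one of type (3), namely $x_{il}v_j$ if $j<l$, and $x_{il}u_k$ if $l\le j$.

Now suppose $l>p$. Then $l\prec i\prec j\prec k$. The Pfaffian on $\{i,j,k,l,m+1,m+2\}$ therefore has leading monomial $u_k\operatorname{in}[\{i,j,l,m+2\}]$. If $i\le p$, then $i<j\le p<l$. If $i>p$, then $j<i<l$. In both cases (5) shows that the leading monomial is $x_{il}v_ju_k$.

**Step 2: a parametrization.** Take indeterminates $\lambda_1,\dots,\lambda_m$, $\mu_1,\dots,\mu_m$, $w_{p+1},\dots,w_m$ and $\tau$. For $j\le p$ put $w_j=\mu_j$. Define a ring homomorphism $\varphi$ by
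$$x_{ij}\mapsto\lambda_i\mu_j-\lambda_j\mu_i,\qquad u_j\mapsto w_j,\qquad v_j\mapsto\tau\lambda_j+w_j,\qquad y\mapsto y.$$
The image of $X$ is the matrix of the two-form
$$\lambda\wedge(\mu+\tau e_{m+2})+(w-ye_{m+2})\wedge(e_{m+1}+e_{m+2}).$$
So it has rank at most four, and its restriction to $[m]$ has rank at most two. For $i<j<k\le p$, the images of $[i,j,k,m+1]$ and $[i,j,k,m+2]$ are $3\times3$ determinants with columns $\lambda,\mu,\mu$ and $\lambda,\mu,\tau\lambda+\mu$. Hence $\varphi(I_\alpha)=0$.

**Step 3: removing the $u$-variables.** Suppose a nonzero multihomogeneous linear combination $f$ of monomials outside $J$ satisfies $\varphi(f)=0$. It suffices to reach a contradiction. Replacing $f$ by the coefficient of a power of $y$, we may assume that $f$ is free of $y$. Write
$$f=\sum_\gamma h_\gamma(x,v)\,u^\gamma,$$
where all $\gamma$ have the same total degree $d$.

If $d=0$, put $D=\varnothing$, $\psi=\varphi$ and $h=f$.

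If $d>0$, let $k$ be the $\prec$-largest index such that $u_k$ occurs in $f$. Let $e\ge1$ be the degree of $f$ in $u_k$. Put $D=\{j:j\prec k\}$, and let $\psi$ be $\varphi$ followed by $w_j\mapsto0$ for $j\in D$.

Substitute $w_j\mapsto\varepsilon w_j$ for $j\in D$ in the equation $\varphi(f)=0$. The coefficient of $\varepsilon^{d-e}$ is
$$\sum_{\gamma_k=e}\psi(h_\gamma)\,w^\gamma=0.$$
The polynomials $\psi(h_\gamma)$ do not involve the $w_j$ with $j\in D$, so each of them in this sum vanishes. Let $h$ be a nonzero $h_\gamma$ with $\gamma_k=e$. Then $Mu_k\notin J$ for every monomial $M$ of $h$.

In both cases $h\ne0$ and $\psi(h)=0$. By (2)–(4), every monomial $M$ of $h$ has the following properties.

- **(M1)** It has no factor $x_{il}x_{i'l'}$ with $i<i'<l'<l$.
- **(M2)** It has no factor $x_{il}v_j$ with $i<j<l\le p$.
- **(M3)** It has no factor $x_{il}$ with $l\in D$ and $l\le p$.
- **(M4)** It has no factor $x_{il}v_j$ with $j\in D$ and $i\prec j$.

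**Step 4: these monomials have independent images.** Use a lexicographic order on the parameters in which $\mu_m>\dots>\mu_1$ and all $\mu_j,w_j$ exceed all $\lambda_j$ and $\tau$. By (M3), the variables occurring in $M$ satisfy
$$\operatorname{in}\psi(x_{il})=\lambda_i\mu_l,\qquad
\operatorname{in}\psi(v_j)=\begin{cases}\tau\lambda_j&\text{if }j\in D,\\ w_j&\text{if }j\notin D.\end{cases}$$
We show how to recover $M$ from $\operatorname{in}\psi(M)$.

The exponents of $w_{p+1},\dots,w_m$ give the factors $v_j$ with $j>p$ and $j\notin D$.

Let $c$ be the exponent of $\tau$. By (M4), the factors $v_j$ with $j\in D$ correspond to the $c$ smallest members, under $\prec$, of the multiset of $\lambda$-indices.

List the remaining $\lambda$-indices as $i_1\le\dots\le i_N$. By (M1), the $x$-part of $M$ is $x_{i_1l_1}\cdots x_{i_Nl_N}$ with $l_1\le\dots\le l_N$.

Let $\Theta$ be the multiset of $\mu$-indices. It consists of the $l_\nu$ and the indices of the factors $v_j$ with $j\le p$ and $j\notin D$. Its members above $p$ are therefore exactly the final terms of the sequence $(l_\nu)$.

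The other $l_\nu$ are found successively: $l_\nu$ is the least member of the multiset $\Theta\setminus\{l_1,\dots,l_{\nu-1}\}$ that exceeds $i_\nu$. Indeed, a member $j$ with $i_\nu<j<l_\nu\le p$ cannot be a later $l_{\nu'}$, and by (M2) it cannot come from a factor $v_j$.

What is left of $\Theta$ gives the remaining factors $v_j$.

Thus the images of distinct monomials of $h$ have distinct leading monomials, contradicting $\psi(h)=0$. The monomials outside $J$ are independent modulo $I_\alpha$. This completes case (c) and the proof of Theorem A. ∎

## 5. Proof of Corollary B

**The case $n\ge6$.** Suppose one order works for both $[1,2,4,5]$ and $[1,2,3,5]$. Put $q_d=[1,2,3,d]$ and $g=[1,2,3,4,5,6]$. Restricting to the first six indices shows that $\{q_4,q_5,q_6,g\}$ and $\{q_4,g\}$ are both Gröbner bases. The second generates an ideal of height two, so $\operatorname{in}(q_4)$ and $\operatorname{in}(g)$ are coprime.

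Write $y_1=x_{23}$, $y_2=x_{13}$, $y_3=x_{12}$, and $\operatorname{in}(q_d)=y_{\rho(d)}x_{\rho(d)d}$. By Lemma 2, the map $\rho:\{4,5,6\}\to\{1,2,3\}$ is a bijection.

The $q_d$ lie in $(y_1,y_2,y_3)$ and $g$ does not. So $g$ cannot be dropped from the first Gröbner basis, and no $\operatorname{in}(q_d)$ divides $\operatorname{in}(g)$. If $\operatorname{in}(g)$ contained one of $x_{45},x_{46},x_{56}$, its cofactor would be some $\operatorname{in}(q_d)$. Hence $\operatorname{in}(g)=\prod_dx_{\sigma(d)d}$ for a bijection $\sigma:\{4,5,6\}\to\{1,2,3\}$.

Multiplying the inequalities $y_{\rho(d)}x_{\rho(d)d}\ge y_{\sigma(d)}x_{\sigma(d)d}$ gives $\prod_dx_{\rho(d)d}\ge\operatorname{in}(g)$. The left side is a term of $g$, so $\sigma=\rho$. Then $x_{\rho(4)4}$ divides both $\operatorname{in}(q_4)$ and $\operatorname{in}(g)$, a contradiction.

**The case $n\le4$.** Every $\alpha$ satisfies (a), so any anti-diagonal order works.

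**The case $n=5$.** Take an order that is anti-diagonal for the ordering $1,2,5,3,4$ of the indices. The Pfaffians omitting $5,4,3,2,1$ have respective leading monomials
$$x_{14}x_{23},\quad x_{13}x_{25},\quad x_{14}x_{25},\quad x_{14}x_{35},\quad x_{24}x_{35}.$$
We check the fifteen cogenerators.

- For $[1,2]$, $[1,3]$, $[2,3]$, $[3,4]$, $[1,2,3,4]$, $[1,3,4,5]$ and $[2,3,4,5]$, the set $\mathcal G_\alpha$ is invariant up to sign under permutations of $\{3,4,5\}$. So case (a) applies to the new ordering.
- For $[i,5]$ with $1\le i\le4$, the ideal is generated by the variables in $\mathcal G_\alpha$.
- For $[1,2,3,5]$, the set $\mathcal G_\alpha$ has one element.
- For $[1,2,4,5]$, the two generators have coprime leading monomials.
- For $[1,4]$ and $[2,4]$, the ideal is generated by variables together with the $2$-minors of a generic $3\times2$ or $2\times2$ matrix in other variables. The leading monomials of these minors are their diagonal terms, so the minors form a Gröbner basis. Those diagonal terms appear in the list above. ∎
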